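\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\bA}{\mathbf A}
\newcommand{\bI}{\mathbf I}
\newcommand{\cD}{\mathcal D}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks
\numberwithin{equation}{section}

\title[The Sharp Universal Gap]{The Sharp Universal Gap for Lyapunov Exponents of Perturbed Matrix Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

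\begin{document}

\begin{abstract}
We determine, to leading order, the smallest possible gap between consecutive Lyapunov exponents of a sequence of contractions perturbed by additive noise. In every dimension, for a class of noise with uncorrelated entries of variance $\sigma^2\ep^2$ that includes the uniform distribution, this gap is $(1+o(1))\sigma^2\ep^2$. The identity sequence is therefore asymptotically extremal. In dimension two we also decide whether it is exactly extremal. It is for Gaussian noise of any size, as conjectured by Bednarski and Quas. It is not for small uniform noise, contrary to a conjecture of Atnip, Froyland, Gonz\'alez-Tokman and Quas. No stationarity is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\bA=(A_n)_{n\ge1}$ be a sequence of real $d\times d$ \emph{contractions}, meaning matrices of operator norm at most 1. Let $\Xi_1,\Xi_2,\ldots$ be independent copies of a random matrix $\Xi$, the \emph{noise}. Put $A_{n,\ep}=A_n+\ep\Xi_n$ and $A_\ep^{(n)}=A_{n,\ep}\cdots A_{1,\ep}$. Writing $s_1\ge\dots\ge s_d$ for singular values, we study, for $1\le j<d$,
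$$
\gamma_j(\bA,\ep)=\liminf_{n\to\infty}\frac1n\log\frac{s_j(A_\ep^{(n)})}{s_{j+1}(A_\ep^{(n)})},
\qquad
c_{d,j}(\ep)=\inf_{\bA}\gamma_j(\bA,\ep).
$$
The first quantity is almost surely constant (Lemma \ref{lem:mean}). The second is the \emph{universal gap}.

We call the noise \emph{uniform} if its entries are independent and uniform on $[-1,1]$, and \emph{Gaussian} if they are independent standard normal variables. We call it \emph{regular with variance $\sigma^2$} if its entries are centred and uncorrelated with common variance $\sigma^2$, and its density is bounded, compactly supported and almost everywhere continuous. Uniform noise is regular with $\sigma^2=\frac13$.

For uniform noise, Atnip, Froyland, Gonz\'alez-Tokman and Quas \cite{AFGTQ} proved that $c_{d,j}(\ep)>0$. For small $\ep$ they gave the lower bounds $\exp(-\ep^{-35})$ when $d=2$ and $\exp(-\ep^{-867})$ when $d=3$. They conjectured that the infimum is attained by the sequence $\bI=(I,I,\ldots)$. The same conjecture for Gaussian noise is due to Bednarski and Quas \cite{BQ}. Bednarski, DeWitt and Quas \cite{BDQ} then obtained the correct order of magnitude, $c_{d,j}(\ep)\ge C\ep^2$, with a constant $C>0$ depending on the noise density. Our first result gives the sharp constant.

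\begin{mainthm}\label{mt:sharp}
Let $1\le j<d$, and let the noise be regular with variance $\sigma^2$. Then
$$
\lim_{\ep\to0}\frac{c_{d,j}(\ep)}{\ep^2}=\sigma^2 .
$$
Every sequence of orthogonal matrices has $\gamma_j(\bA,\ep)=\sigma^2\ep^2+O(\ep^3)$. In particular, $c_{d,j}(\ep)\sim\gamma_j(\bI,\ep)\sim\ep^2/3$ for uniform noise.
\end{mainthm}

The next bounds are explicit in all the parameters.

\begin{mainthm}\label{mt:explicit}
Let $1\le j<d$ and $\ep>0$. Then
\begin{align*}
c_{d,j}(\ep)&\ge\frac{\ep^2}{200\,d^2(1+2\ep\sqrt d)^2}&&\text{for uniform noise,}\\
c_{d,j}(\ep)&\ge\frac{\ep^2}{1+3(d-j+1)\ep^2}&&\text{for Gaussian noise.}
\end{align*}
\end{mainthm}

For Gaussian noise, $\gamma_j(\bI,\ep)=\ep^2+O(\ep^4|\log\ep|^4)$ by \cite{BQ}, so the second bound has the sharp leading constant. Its denominator is needed, since the zero sequence has gaps of order $1/(d-j)$ for every $\ep$ \cite{Newman}.

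In dimension two we settle both conjectures, and the answers differ.

\begin{mainthm}\label{mt:gauss}
Let $d=2$ and let the noise be Gaussian. Then $\gamma_1(\bA,\ep)\ge\gamma_1(\bI,\ep)$ for every $\ep>0$ and every sequence $\bA$ of contractions.
\end{mainthm}

\begin{mainthm}\label{mt:counter}
Let $d=2$ and let the noise be uniform. Let $\mathbf R$ be the constant sequence whose terms are the rotation by $\pi/4$. Then
$$
\gamma_1(\bI,\ep)-\gamma_1(\mathbf R,\ep)=\frac{257}{16800}\,\ep^6+O(\ep^8).
$$
Hence $\bI$ does not attain the universal gap for any sufficiently small $\ep$.
\end{mainthm}

The conjecture in \cite{BQ} is phrased for stationary cocycles independent of the noise. For $d=2$ it follows from Theorem \ref{mt:gauss} by conditioning on the unperturbed cocycle. Sequences bounded in norm by $K$ are covered by replacing $\ep$ with $\ep/K$.

Some questions remain. For $d\ge3$ we prove the conjecture of \cite{BQ} only to leading order in $\ep$; see Remark \ref{rem:d3}. We give no rate of convergence in Theorem \ref{mt:sharp}, and we do not claim that the dependence on $d$ in the first bound of Theorem \ref{mt:explicit} is optimal.

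\subsection{Context}

Qualitative criteria for non-trivial and for simple Lyapunov spectrum go back to Furstenberg \cite{Furstenberg} and to Gol'dsheid and Margulis \cite{GM}. Gorodetski and Kleptsyn \cite{GK} proved a non-stationary Furstenberg theorem using entropy. Lessa \cite{Lessa} related a single gap to the entropy along the circles obtained by varying one subspace of a flag.

The closest work to ours is \cite{BDQ}, which develops a fibred version of the method of \cite{GK} on those circles and also allows some noise with unbounded support. For i.i.d.\ products, Drogin \cite{Drogin} bounds the gaps in terms of derivatives of the density. In our normalization, his result gives gaps at least $c\ep^2$, with $c$ independent of $d$, for Gaussian perturbations of a fixed matrix when $\ep\le d^{-1/2}$. The Gaussian part of Theorem \ref{mt:explicit} is a non-stationary version of this with the sharp leading constant.

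We borrow several ideas. The Jacobian in Lemma \ref{lem:jac} is the one used in \cite{Lessa,BDQ,Drogin}. Conditioning on a flag and its image corresponds to the pointwise entropy of \cite{BDQ}, and Lemma \ref{lem:shift} is akin to a non-concentration estimate in \cite{Drogin}. Combining an a priori moment bound with conditional fluctuations is the principle behind Schenker's method for random band matrices \cite{Schenker}; see also \cite{CS}. Lemma \ref{lem:mean} uses the gluing argument of \cite{FGTQ,AFGTQ}. The sharp constants come from the form of Theorem \ref{thm:key}, from the block estimate of \S\ref{S:blocks}, and from the monotonicity in Lemma \ref{lem:var}.

\section{Preliminaries and Notation}

Fix $1\le j<d$. The noise is always regular or Gaussian. Constants $c,C>0$ depend only on $d$ and the noise unless we say otherwise. We write $\|\cdot\|$ for the operator norm, $|\cdot|$ for the Euclidean or Frobenius norm, and $\dTV(\mu,\mu')=\sup_E|\mu(E)-\mu'(E)|$.

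By a \emph{flag} we mean a chain $F=(F_1\subset\dots\subset F_{j+1})$ of subspaces of $\RR^d$ with $\dim F_i=i$, and we set $F_0=\{0\}$. Let $m$ be the $O(d)$-invariant probability measure on flags. Orthonormal vectors $v_1,\ldots,v_{j+1}$ are \emph{adapted} to $F$ if $v_1,\ldots,v_i$ span $F_i$ for each $i$. Set $\vol_i(M,F)=|Mv_1\wedge\dots\wedge Mv_i|$. If $M$ is injective on $F_{j+1}$, then $MF$ is a flag, and we define
$$
r_i(M,F)=\dist(Mv_i,MF_{i-1}),\qquad g_i(M,F)=\log\frac{r_i(M,F)}{r_{i+1}(M,F)},\qquad g=g_j .
$$
Then $\vol_i=r_1\cdots r_i$ and $r_i(M'M,F)=r_i(M',MF)\,r_i(M,F)$.

Let $F^0$ have law $m$ and be independent of the noise, and put
$$
F^n=A_\ep^{(n)}F^0,\qquad G_n=g(A_\ep^{(n)},F^0)=\sum_{l=1}^ng(A_{l,\ep},F^{l-1}).
$$

\begin{lemma}\label{lem:jac}
For every invertible $M$ and $i\le j$, we have $\int e^{-g_i(M,F)}\,dm(F)=1$. In particular, $\int g_i(M,F)\,dm(F)\ge0$.
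\end{lemma}

\begin{proof}
Condition on all subspaces of $F$ except $F_i$. Then $M$ induces a fixed map $B$ between the Euclidean planes $F_{i+1}/F_{i-1}$ and $MF_{i+1}/MF_{i-1}$. The line $F_i/F_{i-1}$ is spanned by a uniformly distributed unit vector $v$, and $r_i=|Bv|$ and $r_ir_{i+1}=|\det B|$. So $e^{-g_i}=|\det B|/|Bv|^2$. Computing the area of the ellipse $\{|Bx|\le1\}$ in polar coordinates shows that this has mean 1. The last claim is Jensen's inequality.
\end{proof}

\begin{lemma}\label{lem:poly}
Let $p$ be a polynomial of degree at most $d$ in the entries of a $d\times d$ matrix, with a coefficient of modulus at least $1$. Then $\EE\big(\log^-|p(U^T\Xi V)|\big)^4\le C$ for all $U,V\in O(d)$.
\end{lemma}

\begin{proof}
The law of $U^T\Xi V$ is at most $C$ times the standard Gaussian measure $\Gamma$. The Carbery--Wright inequality \cite{CW} states that $\Gamma(|p|\le t\|p\|_{L^2(\Gamma)})\le Ct^{1/d}$ for $t>0$. By equivalence of norms, $\|p\|_{L^2(\Gamma)}\ge c$.
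\end{proof}

Let $A$ be a contraction, let $M=A+\ep\Xi$, and let $U,V$ be $d\times i$ matrices with orthonormal columns. As a polynomial in the entries of $U^T\Xi V$, the determinant of $U^TMV$ has a coefficient $\ep^i$. Therefore
\begin{equation}\label{eq:moment}
\EE\big(\log^-|\det U^TMV|\big)^4+\EE\big(\log^+\|M\|\big)^4\le C(\ep).
\end{equation}
In particular, $\EE|\log r_i(M,F)|\le C(\ep)$ for all $A$ and $F$.

\begin{lemma}\label{lem:mean}
Almost surely, $\gamma_j(\bA,\ep)=\liminf_n\frac1n\EE G_n$. The value is unchanged if $n$ is restricted to the multiples of a fixed integer.
\end{lemma}

\begin{proof}
Write $S_i=s_1\cdots s_i$. If $w_1,\ldots,w_i$ are leading right singular vectors of an invertible matrix $P$, then
$$
|\langle w_1\wedge\dots\wedge w_i,\,v_1\wedge\dots\wedge v_i\rangle|\le\vol_i(P,F)/S_i(P)\le1 .
$$
Under $m$, the logarithm of the left side is integrable and its law does not depend on $P$. Hence $\EE G_n$ and $\EE\log(s_j/s_{j+1})(A_\ep^{(n)})$ differ by at most $C$.

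Next let $X_n=\log S_i(A_\ep^{(n)})$. For $l\le n$, write $A_\ep^{(n)}=P'A_{l,\ep}P''$, where $P'$ and $P''$ are the products of the later and earlier factors. Put $\zeta_l=X_n-\log S_i(P')-\log S_i(P'')$. Let the columns of $U$ be leading right singular vectors of $P'$, and those of $V$ leading left singular vectors of $P''$. Testing the $i$th exterior power on singular vectors gives
$$
\log|\det U^TA_{l,\ep}V|\le\zeta_l\le i\log\|A_{l,\ep}\| .
$$
Since $(P',P'')$ is independent of $\Xi_l$, \eqref{eq:moment} gives $\EE\zeta_l^4\le C(\ep)$. By induction $X_n$ is integrable. The $l$th increment of its Doob martingale with respect to $\Xi_1,\ldots,\Xi_n$ equals the $l$th increment of that of $\zeta_l$. Burkholder's inequality now gives $\EE|X_n-\EE X_n|^4\le C(\ep)n^2$, so $(X_n-\EE X_n)/n\to0$ almost surely by Borel--Cantelli. This proves the first claim. The second holds because $|\EE G_{n+1}-\EE G_n|\le C(\ep)$.
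\end{proof}

\section{General Strategy}\label{S:strategy}

By Lemma \ref{lem:jac}, $\EE e^{-G_n}=1$. So $\EE G_n$ is exactly the defect in Jensen's inequality for $G_n$, and any fluctuation of $G_n$ forces its mean to be positive. We isolate the fluctuations that remain once the flags at the ends of each block are known.

For an integrable real random variable $Y$ and a random variable $X$, define
$$
\cD(Y\mid X)=\EE Y+\EE\log\EE[e^{-Y}\mid X]\in[0,\infty].
$$
Let $\phi(z)=e^{-z}-1+z\ge0$. Minimizing conditionally on $X$ shows that
\begin{equation}\label{eq:variational}
\cD(Y\mid X)=\inf_u\EE\,\phi\big(Y-u(X)\big),
\end{equation}
where $u$ runs over measurable functions. When $\cD$ is finite, the minimizer is $u(X)=-\log\EE[e^{-Y}\mid X]$. For contractions $A_1,\ldots,A_L$ and a non-random flag $F$, set
$$
\Delta(A_1,\ldots,A_L;F)=\cD\big(g(P,F)\mid PF\big),\qquad\text{where }P=A_{L,\ep}\cdots A_{1,\ep}.
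$$

\subsection{The basic inequality}

\begin{theorem}\label{thm:key}
For all $L,q\ge1$,
$$
\EE G_{qL}\ge\sum_{l=0}^{q-1}\EE\,\Delta(A_{lL+1},\ldots,A_{lL+L};F^{lL}).
$$
In particular, $c_{d,j}(\ep)\ge\inf_{A,F}\Delta(A;F)$.
\end{theorem}

\begin{proof}
Let $Y_l=G_{(l+1)L}-G_{lL}$ and $h_l=\EE[e^{-Y_l}\mid F^{lL},F^{(l+1)L}]$. The flag $F^{lL}$ is independent of the noise in the $l$th block, so the $l$th summand equals $\EE Y_l+\EE\log h_l$. By conditional Jensen, $\log h_l$ is bounded below by an integrable variable.

The pair $(F^{(l+1)L},Y_l)$ is a function of $F^{lL}$ and the noise in the $l$th block. Hence, given $F^0,F^L,\ldots,F^{qL}$, the $Y_l$ are independent, and the conditional law of $Y_l$ depends only on $F^{lL}$ and $F^{(l+1)L}$. It follows that
$$
\EE\prod_lh_l=\EE e^{-G_{qL}}=1 .
$$
Jensen's inequality gives $\sum_l\EE\log h_l\le0$, which is the first claim. The second follows by taking $L=1$ and using Lemma \ref{lem:mean}.
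\end{proof}

\subsection{Producing fluctuations}

\begin{lemma}\label{lem:shift}
Let $M=A+\ep\Xi$, let $(v_i)$ be adapted to $F$, let $w\in v_j+F_{j-1}$, and let $0<\tau\le1$. If the laws of $M$ and $M'=M(I+\tau wv_j^T)$ are within $\frac12$ in total variation, then $\Delta(A;F)\ge\frac1{40}\log^2(1+\tau)$.
\end{lemma}

\begin{proof}
Put $t=\log(1+\tau)$. The matrix $I+\tau wv_j^T$ fixes $F$, multiplies $r_j$ by $1+\tau$ and leaves $r_{j+1}$ unchanged. So $M'F=MF$ and $g(M',F)=g(M,F)+t$. For any $u$, the variable $Z=g(M,F)-u(MF)$ therefore has law within $\frac12$ of that of $Z+t$. The events $\{|Z|<t/2\}$ and $\{|Z+t|<t/2\}$ are disjoint, so the first has probability at most $\frac34$. For $|z|\ge t/2$ we have $\phi(z)\ge\phi(t/2)\ge5t^2/48$. Now apply \eqref{eq:variational}.
\end{proof}

\section{One-Step Estimates}\label{S:one}

In this section $A$ is a contraction, $M=A+\ep\Xi$, and $(v_i)$ is adapted to a fixed flag $F$.

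\subsection{Uniform noise}

\begin{lemma}\label{lem:cube}
For uniform noise, $\Delta(A;F)\ge\ep^2/\big(200d^2(1+2\ep\sqrt d)^2\big)$.
\end{lemma}

\begin{proof}
Write $v=v_j$, let $M'=M+\tau Mvv^T$, and let $Q$ be the cube on which $M$ is uniform. The map $M\mapsto M'$ expands volume by a constant factor, so the total variation distance between the two laws is $\PP(M'\notin Q)$. For indices $a,b$ we have
$$
|(Mv)_a|\le|(Av)_a|+\ep+\ep\Big|\sum_{b'\ne b}\Xi_{ab'}v_{b'}\Big|,
$$
where subscripts on $v$ now denote coordinates. The last term is independent of $\Xi_{ab}$ and has mean at most $\ep$. So the $(a,b)$ entry of $M'$ leaves its interval with probability at most $\tau|v_b|\,(|(Av)_a|/\ep+2)$. Summing over $a$ and $b$,
$$
\PP(M'\notin Q)\le\tau d(1+2\ep\sqrt d)/\ep .
$$
Choose $\tau$ to make the right side $\frac12$. Then $\tau<\frac1{10}$, so $\log(1+\tau)\ge0.95\tau$, and Lemma \ref{lem:shift} applies with $w=v_j$.
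\end{proof}

\subsection{Regular noise}

The next estimate says that strong contraction produces a large gap. It will let us discard degenerate blocks.

\begin{lemma}\label{lem:crude}
Let the noise be regular, and let $\hat A=(A^TA+\ep^2I)^{1/2}$. Then
$$
\big|\EE\log r_j(M,F)-\log r_j(\hat A,F)\big|\le C
\qquad\text{and}\qquad
\Delta(A;F)\ge\frac{c\,\ep^2}{r_j(\hat A,F)^2}.
$$
\end{lemma}

\begin{proof}
For $i\le j$, choose an orthonormal basis $(w_a)$ of $F_i$ and orthonormal vectors $(u_a)$ with $Aw_a=\alpha_au_a$ and $\alpha_a\ge0$. Then $\vol_i(\hat A,F)=\prod_a(\alpha_a^2+\ep^2)^{1/2}$. With $\Xi'_{ab}=\langle u_a,\Xi w_b\rangle$, we have
$$
|\det(\diag(\alpha_a)+\ep\Xi')|\le\vol_i(M,F)\le\prod_a(\alpha_a+C\ep).
$$
The determinant is a polynomial in $\Xi'$ with a coefficient equal to $\prod_a\max(\alpha_a,\ep)$. Lemma \ref{lem:poly} therefore gives $|\EE\log\vol_i(M,F)-\log\vol_i(\hat A,F)|\le C$. Taking $i=j$ and $i=j-1$ proves the first bound.

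Write $\hat r=r_j(\hat A,F)$ and choose $w\in v_j+F_{j-1}$ with $|Aw|^2+\ep^2|w|^2=\hat r^2$. Since $|w|\ge1$, we have $\hat r\ge\ep$. Let $\tau=\tau_0\ep/\hat r$ with $0<\tau_0\le1$. Replacing $M$ by $M(I+\tau wv_j^T)$ replaces $\Xi$ by
$$
\Xi(I+\tau wv_j^T)+\tau\ep^{-1}Awv_j^T,
$$
and both $\tau wv_j^T$ and $\tau\ep^{-1}Awv_j^T$ have norm at most $\tau_0$. The affine group acts continuously on $L^1$. So for some $\tau_0$ depending only on the noise, the hypothesis of Lemma \ref{lem:shift} holds. This gives the second bound.
\end{proof}

\subsection{Gaussian noise}

Let $N$ be a standard normal variable. For $s>-1$ and $a\in\RR$, put
$$
Z(s,a)=\EE|a+N|^s,\qquad\psi=\log Z,\qquad W=\partial_s^2\psi .
$$
Let $\pi_{s,a}$ be the law on $\RR$ with density proportional to $|t|^se^{-(t-a)^2/2}$. Under $\pi_{s,a}$, the variable $\log|t|$ has mean $\partial_s\psi(s,a)$ and variance $W(s,a)$.

\begin{lemma}\label{lem:var}
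For $s\ge0$, the function $W(s,\cdot)$ is even and non-increasing on $[0,\infty)$, and $W(s,a)\ge1/(a^2+3(s+1))$.
\end{lemma}

\begin{proof}
Evenness is clear. The function $\EE|a+\sqrt\tau N|^s=\tau^{s/2}Z(s,a/\sqrt\tau)$ solves the heat equation, so $\partial_a^2Z=sZ-a\partial_aZ$. Hence $\mu=\partial_a\psi$ satisfies
$$
\partial_a\mu+\mu^2+a\mu=s,\qquad\mu(s,0)=0 .
$$
Differentiate twice in $s$. The function $\omega=\partial_s^2\mu=\partial_aW$ satisfies
$$
\partial_a\omega+(2\mu+a)\omega=-2(\partial_s\mu)^2\le0,\qquad\omega(s,0)=0 .
$$
An integrating factor shows that $\omega\le0$ for $a\ge0$.

For the lower bound, take expectations under $\pi_{s,a}$ and let $\varsigma=t^2-at-s-1$. Integration by parts gives $\EE[\varsigma f(t)]=\EE[tf'(t)]$ when $f$ is a polynomial or $\log|t|$. Thus
$$
\EE\varsigma=0,\qquad\EE[\varsigma\log|t|]=1,\qquad\EE\varsigma^2=2(s+1)+a\EE t .
$$
Also $2a\EE t\le a^2+\EE t^2=a^2+s+1+a\EE t$, so $\EE\varsigma^2\le a^2+3(s+1)$. The Cauchy--Schwarz inequality finishes the proof.
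\end{proof}

\begin{lemma}\label{lem:gauss}
Let the noise be Gaussian, let $(u_i)$ be adapted to $MF$, and put $a_i=\langle u_i,Av_i\rangle/\ep$ and $k=d-j-1$. Then
\begin{equation}\label{eq:gauss}
\Delta(A;F)=\EE\int_0^1\Big(sW(k+s,a_j)+(1-s)W(k+s,a_{j+1})\Big)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
The vectors $Mv_i/\ep$ are independent Gaussians with identity covariance. Given the first $i-1$ of them, the projection of $Mv_i/\ep$ onto $(MF_{i-1})^\perp$ is such a Gaussian in dimension $d-i+1$, centred at the projection of $Av_i/\ep$. Its law depends on the earlier vectors only through $MF_{i-1}$. Write it as $t_iu_i$ with $t_i\in\RR$, so that $r_i=\ep|t_i|$. Polar coordinates show that, given $MF$, the $|t_i|$ are independent, and $|t_i|$ is distributed as $|t|$ under $\pi_{d-i,a_i}$. Therefore
\begin{align*}
\EE[g\mid MF]&=\partial_s\psi(k+1,a_j)-\partial_s\psi(k,a_{j+1}),\\
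\log\EE[e^{-g}\mid MF]&=\psi(k,a_j)-\psi(k+1,a_j)+\psi(k+1,a_{j+1})-\psi(k,a_{j+1}).
\end{align*}
Add these and apply Taylor's formula with integral remainder.
\end{proof}

\begin{lemma}\label{lem:two}
For Gaussian noise and $d=2$, we have $\Delta(A;F)\ge\Delta(I;F)=\gamma_1(\bI,\ep)$.
\end{lemma}

\begin{proof}
For $i=1,2$ we have $\ep|a_i|=|\langle u_1,w_i\rangle|$, where $w_1=Av_1$ and $w_2$ is $Av_2$ rotated by a right angle. These vectors are non-random and have length at most 1. Fix $i$, and choose orthonormal coordinates in which $w_i$ lies on the first axis. Write $Av_1=(b_1,b_2)$. Then, with independent standard normal variables $N_1,N_2$,
$$
\ep^2a_i^2\le\frac{(b_1+\ep N_1)^2}{(b_1+\ep N_1)^2+(b_2+\ep N_2)^2}.
$$
The variable $|b+\ep N|$ is stochastically increasing in $|b|$, and $|b_1|\le1$. So the right side is stochastically largest when $(b_1,b_2)=(1,0)$. In that case it has the law that $\ep^2a_i^2$ has when $A=I$. By \eqref{eq:gauss} and the monotonicity in Lemma \ref{lem:var}, $\Delta(A;F)\ge\Delta(I;F)$.

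When $A=I$ we have $|a_1|=|a_2|$. The last display in the proof of Lemma \ref{lem:gauss} then gives $\log\EE[e^{-g}\mid MF]=0$. Thus $\Delta(I;F)=\EE g(I+\ep\Xi,F)$. This is independent of $F$ by orthogonal invariance, so it equals $\gamma_1(\bI,\ep)$ by Lemma \ref{lem:mean}.
\end{proof}

\begin{remark}\label{rem:d3}
For $d\ge3$ and $A=I$, the numbers $|a_j|$ and $|a_{j+1}|$ need not agree. The use of Jensen's inequality in Theorem \ref{thm:key} is then no longer lossless for $\bI$. This is why the argument proves the exact conjecture only for $d=2$.
\end{remark}

\section{Block Estimates}\label{S:blocks}

In this section the noise is regular with variance $\sigma^2$. Since $\phi(z)\sim z^2/2$, the quantity $\Delta$ is roughly half a conditional variance. For non-Gaussian noise, conditioning on the image flag after one step can remove part of the variance. We show that over a long block the proportion removed is negligible.

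\subsection{A conditional variance lemma}

Let $X=(\Xi_1,\ldots,\Xi_L)$, regarded as a vector in $\RR^{d^2L}$.

\begin{lemma}\label{lem:linear}
For every $\kappa>0$ there is an $L$ with the following property. Let $\theta=(\theta_1,\ldots,\theta_L)$ satisfy $|\theta_l|=L^{-1/2}$ for all $l$. Let $T\colon\RR^{d^2L}\to\RR^D$ be linear, with $D\le d^2$ and $T\theta=0$. Then
$$
\EE\Var\big(\langle\theta,X\rangle\mid TX\big)\ge(1-\kappa)\sigma^2 .
$$
\end{lemma}

\begin{proof}
Put $S=\langle\theta,X\rangle$. Then $\EE S^2=\sigma^2$ and $\EE S^4\le C$. By interpolation, it suffices to show that $\EE[S\mid TX]\to0$ in $L^1$ as $L\to\infty$, uniformly in $\theta$ and $T$. Replacing $T$ by a map with the same kernel, we may assume that its rows are orthonormal. Then $T'X=(S,TX)$ also defines a map $T'$ with orthonormal rows. Write $TX=\sum_lT_l\Xi_l$ and $T'X=\sum_lT'_l\Xi_l$.

\textsl{Step 1: Small shifts.}
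We claim that for each $\eta>0$ there is an $r>0$, independent of $L$, $\theta$ and $T$, such that the laws of $T'X$ and $T'X+v$ are within $\eta$ in total variation whenever $|v|\le r$.

The noise density is Riemann integrable. So for $\delta>0$ it dominates $(1-\delta)\beta^2$ for some smooth compactly supported $\beta\ge0$ with $\int\beta^2=1$. We may therefore generate $X$ as follows. Put each $l$ in a set $J$ independently with probability $1-\delta$. Draw $\Xi_l$ from $\beta^2$ if $l\in J$, and from the residual law otherwise.

Let $\Sigma=\sum_{l\in J}T_l'T_l'^T$, so that $\Sigma\le I$ and $\EE\tr(I-\Sigma)\le\delta(d^2+1)$. Then $\Sigma\ge\frac12I$ outside an event of probability $2\delta(d^2+1)$. Given such a $J$, shift $\Xi_l$ by $h_l=T_l'^T\Sigma^{-1}v$ for each $l\in J$. This shifts $T'X$ by $v$, and $\sum|h_l|^2\le2|v|^2$. The Hellinger affinity of the shifted and unshifted conditional laws of $X$ is
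$$
\prod_{l\in J}\Big(1-\tfrac12\|\beta-\beta(\cdot-h_l)\|_2^2\Big)\ge1-|v|^2\|\nabla\beta\|_2^2 .
$$
So these laws are within $\sqrt2\,|v|\,\|\nabla\beta\|_2$ in total variation. Choosing first $\delta$ and then $r$ proves the claim.

\textsl{Step 2: Smoothing.}
Let $u$ be measurable with $|u|\le1$. Let $u_r$ be its convolution with a fixed smooth probability density supported in the ball of radius $r$. Apply Step 1 to shifts of the form $(0,v)$, which do not change $S$. The Cauchy--Schwarz inequality with respect to the variation of the difference of the two laws gives
$$
\big|\EE[Su(TX)]-\EE[Su_r(TX)]\big|\le(2\sigma^2)^{1/2}(2\eta)^{1/2}.
$$

\textsl{Step 3: Smooth test functions.}
The second derivatives of $u_r$ are bounded by a constant $C(r)$. Expand $u_r$ about $TX-T_l\Xi_l$, which is independent of $\Xi_l$. Since $\Xi_l$ is bounded and centred with covariance $\sigma^2I$,
$$
\EE\big[\langle\theta_l,\Xi_l\rangle u_r(TX)\big]=\sigma^2\big\langle\EE\nabla u_r(TX),T_l\theta_l\big\rangle+O\big(C(r)\,|\theta_l|\,|T_l|^2\big).
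$$
Sum over $l$. The main terms cancel because $T\theta=0$, and $\sum_l|T_l|^2=D$. Taking the supremum over $u$, we obtain
$$
\EE\big|\EE[S\mid TX]\big|\le2\sigma\sqrt\eta+C(r)L^{-1/2}.
$$
Let $L\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{Non-degenerate blocks}

\begin{lemma}\label{lem:block}
Let $0<\kappa<\frac12$, and let $L$ be given by Lemma \ref{lem:linear}. For each $\delta>0$ there is an $\ep_0>0$ such that
$$
\Delta(A_1,\ldots,A_L;F)\ge(1-2\kappa)\sigma^2\ep^2L
$$
whenever $\ep<\ep_0$, the $A_l$ are contractions, and $\vol_{j+1}(A_L\cdots A_1,F)\ge\delta$.
\end{lemma}

\begin{proof}
Suppose the bound fails along a sequence $\ep\to0$, for data depending on $\ep$. By compactness we may assume that the data converge to some $(A_1,\ldots,A_L;F)$, which still satisfies the volume condition. For $x=(x_1,\ldots,x_L)$ near $0$, put
$$
P(x)=(A_L+x_L)\cdots(A_1+x_1),\qquad\Phi(x)=P(x)F,\qquad f(x)=g(P(x),F).
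$$
We view $\Phi$ in a fixed chart of the flag manifold. By the volume condition, $\Phi$ and $f$ are smooth jointly in $x$ and the data. Let $T=D\Phi(0)$ and $\ell=Df(0)$. Varying $x_L$ alone shows that $T$ is surjective.

\textsl{Step 1: The linearized problem.}
Choose $(v_i^l)_i$ adapted to $A_l\cdots A_1F$, for $0\le l\le L$, with signs such that $\rho_{l,i}=\langle v_i^l,A_lv_i^{l-1}\rangle>0$. These numbers are at most 1. Define
$$
\theta_l=(2L)^{-1/2}\big(v_j^l(v_j^{l-1})^T-v_{j+1}^l(v_{j+1}^{l-1})^T\big),
$$
so that $|\theta_l|=L^{-1/2}$. For small $t$, replacing every $A_l$ by $A_l+t\theta_l$ changes none of the flags $A_l\cdots A_1F$. It increases $\rho_{l,j}$ and decreases $\rho_{l,j+1}$ by $t(2L)^{-1/2}$. Hence
$$
T\theta=0,\qquad\ell(\theta)=(2L)^{-1/2}\sum_{l=1}^L\Big(\frac1{\rho_{l,j}}+\frac1{\rho_{l,j+1}}\Big)\ge\sqrt{2L}.
$$
Write $\ell=\ell(\theta)\langle\theta,\cdot\rangle+\ell'$, so that $\ell'(\theta)=0$. Further conditioning can only reduce the expected conditional variance. So Lemma \ref{lem:linear}, applied to the map $(T,\ell')$, gives
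\begin{equation}\label{eq:lin}
\EE\Var(\ell(X)\mid TX)\ge\ell(\theta)^2\,\EE\Var\big(\langle\theta,X\rangle\mid TX,\ell'(X)\big)\ge2L(1-\kappa)\sigma^2 .
\end{equation}

\textsl{Step 2: Passing to the limit.}
Let $\Phi_\ep(x)=(\Phi(\ep x)-\Phi(0))/\ep$ and $f_\ep(x)=(f(\ep x)-f(0))/\ep$, now computed with the data belonging to $\ep$. Then $\Phi_\ep\to T$ and $f_\ep\to\ell$ in $C^1$ on bounded sets. Let $T^+$ be a right inverse of $T$, and put
$$
\Psi_\ep(x)=x+T^+(\Phi_\ep(x)-Tx),\qquad X_\ep=\Psi_\ep(X).
$$
Then $TX_\ep=\Phi_\ep(X)$, so conditioning on the image flag is the same as conditioning on $TX_\ep$. Also $\Psi_\ep$ tends to the identity in $C^1$ on a large ball. As $X$ is bounded and has a density, the law of $X_\ep$ converges to that of $X$ in total variation. Moreover $f_\ep(X)-\ell(X_\ep)\to0$ uniformly.

All these variables are uniformly bounded. In \eqref{eq:variational} we may therefore restrict to $u=f(0)+\ep\tilde u$ with $|\tilde u|\le K$, where $K$ is large and independent of $\ep$. Since $\phi(z)=z^2/2+O(z^3)$, the value of $\Delta$ for the data belonging to $\ep$ satisfies
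$$
\frac{\Delta}{\ep^2}=\frac12\inf_{|\tilde u|\le K}\EE\big(\ell(X_\ep)-\tilde u(TX_\ep)\big)^2+o(1)\longrightarrow\frac12\,\EE\Var(\ell(X)\mid TX).
$$
The convergence holds because convergence in total variation is uniform over uniformly bounded integrands. By \eqref{eq:lin} the limit is at least $(1-\kappa)\sigma^2L$, a contradiction.
\end{proof}

\section{Proofs of Main Theorems}

\begin{proof}[Proof of Theorem \ref{mt:sharp}]
First let $O$ be orthogonal, and let the columns of $V$ be an orthonormal basis of $F_i$. Put $B=O^T\Xi V$ and $H=V^TB+B^TV$. Then
\begin{align*}
2\log\vol_i(O+\ep\Xi,F)&=\log\det(I+\ep H+\ep^2B^TB)\\
&=\ep\tr H+\ep^2\big(|B|^2-\tfrac12|H|^2\big)+O(\ep^3).
\end{align*}
The expectation is $\sigma^2\ep^2(di-i(i+1))+O(\ep^3)$. Taking second differences in $i$ gives $\EE g(O+\ep\Xi,F)=\sigma^2\ep^2+O(\ep^3)$, uniformly in $O$ and $F$. By Lemma \ref{lem:mean}, this proves the claim about orthogonal sequences, and hence the upper bound on $c_{d,j}$.

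For the lower bound, fix $0<\kappa<\frac12$, take $L$ as in Lemma \ref{lem:block}, and let $n=qL$. We show that $\EE G_n\ge(1-3\kappa)\sigma^2\ep^2n$ for all $\ep$ below a threshold independent of $\bA$ and $q$. By Lemma \ref{lem:mean} this suffices. We may assume that $\EE G_n\le\sigma^2\ep^2n$ and $\ep\le1$.

Theorem \ref{thm:key} for blocks of length one and Lemma \ref{lem:crude} give
$$
\frac1n\sum_{l=1}^n\EE\,r_j(\hat A_l,F^{l-1})^{-2}\le C .
$$
By Jensen's inequality and the other half of Lemma \ref{lem:crude}, $\EE\log r_j(A_\ep^{(n)},F^0)\ge-Cn$. The same bound holds for $r_i$ with $i<j$, by Lemma \ref{lem:jac}. It holds for $r_{j+1}$ by the assumption on $\EE G_n$. Hence
\begin{equation}\label{eq:vol}
\EE\log\vol_{j+1}(A_\ep^{(n)},F^0)\ge-C_0n,
\end{equation}
where $C_0$ depends only on $d$ and the noise.

Choose $0<\delta<1$ with $C_0L+\log2\le\kappa\log(1/\delta)$. Call the $l$th block \emph{degenerate} if $\vol_{j+1}(A_{lL+L}\cdots A_{lL+1},F^{lL})<\delta$. Let $p$ be the expected proportion of degenerate blocks. If $\ep$ is small in terms of $L$ and $\delta$, adding the noise changes the volume factor of a block by at most $\delta$. The perturbed factor is then at most $2\delta$ on degenerate blocks and at most $2$ on the others. So \eqref{eq:vol} gives $-C_0L\le\log2+p\log\delta$, whence $p\le\kappa$.

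Finally, apply Theorem \ref{thm:key} to blocks of length $L$. Use Lemma \ref{lem:block} on the non-degenerate blocks and $\Delta\ge0$ on the others. For small $\ep$ this gives $\EE G_n\ge(1-\kappa)(1-2\kappa)\sigma^2\ep^2n$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt:explicit}]
By Theorem \ref{thm:key} it is enough to bound $\Delta(A;F)$. For uniform noise this is Lemma \ref{lem:cube}. For Gaussian noise, in \eqref{eq:gauss} we have $|a_i|\le1/\ep$ and $k+s+1\le d-j+1$. By Lemma \ref{lem:var}, the integrand is at least $(\ep^{-2}+3(d-j+1))^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt:gauss}]
Combine Theorem \ref{thm:key} with Lemma \ref{lem:two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt:counter}]
Let every $A_n$ be the rotation by $\varphi\in\{0,\pi/4\}$, and put $\chi=e^{-4i\varphi}=\pm1$. Identify $\RR^2$ with $\mathbb C$ and write $\Xi z=\xi z+\eta\bar z$, where
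$$
\xi=\tfrac12(\Xi_{11}+\Xi_{22})+\tfrac i2(\Xi_{21}-\Xi_{12}),\qquad
\eta=\tfrac12(\Xi_{11}-\Xi_{22})+\tfrac i2(\Xi_{21}+\Xi_{12}).
$$
The pair of real parts and the pair of imaginary parts are independent, and each is distributed as a uniform point $(x,x')$ of $\{|x|+|x'|\le1\}$. So the law of $(\xi,\eta)$ is invariant under negating or conjugating either variable, and under $(\xi,\eta)\mapsto(i\xi,i\eta)$. From $\EE x^2=\frac16$, $\EE x^4=\frac1{15}$, $\EE x^2x'^2=\frac1{90}$ and $\EE x^4x'^2=\frac1{420}$ we get
\begin{gather*}
\EE\xi^2=\EE\eta^2=0,\qquad\EE|\xi|^2=\EE|\eta|^2=\tfrac13,\\
\EE\xi^2\eta^2=\EE\eta^4=-\tfrac1{30},\qquad\EE|\eta|^2\xi^4=\tfrac1{210}.
\end{gather*}

Encode the line $\RR z$ by $w=\bar z/z$, and set $\alpha=e^{i\varphi}+\ep\xi$ and $b=\ep\eta/\alpha$. For small $\ep$, the increment $g$ and the image line $w'$ are
$$
g=\log\frac{|1+bw|^2}{1-|b|^2},\qquad w'=\frac{\bar\alpha}{\alpha}\cdot\frac{w+\bar b}{1+bw}.
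$$
Take a weak limit $\nu$ of the Ces\`aro averages of the laws of $F^n$, along a subsequence realizing the lower limit in Lemma \ref{lem:mean}. Then $\nu$ is stationary and $\gamma_1=\int\EE g\,d\nu$. Put $m_p=\int w^p\,d\nu$. Odd powers of $b$ have mean zero, so
\begin{equation}\label{eq:series}
\gamma_1=-\EE\log(1-|b|^2)-\operatorname{Re}\sum_{q\ge1}\frac1q\,m_{2q}\,\EE b^{2q}.
\end{equation}

Expand the first term in monomials $\ep^{2p+r+s}e^{-i(r-s)\varphi}|\eta|^{2p}\xi^r\bar\xi^s$ with $p\ge1$. Such a monomial has mean zero unless $4$ divides $r-s$, and it does not involve $\varphi$ if $r=s$. Below order $\ep^8$, the only other monomials have $p=1$ and $\{r,s\}=\{4,0\}$, and each has coefficient 1. So the first term of \eqref{eq:series} is $\chi\ep^6/105+O(\ep^8)$ plus a quantity independent of $\varphi$.

For the sum, expanding $b=\ep e^{-i\varphi}\eta/(1+\ep e^{-i\varphi}\xi)$ gives
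$$
\EE b^2=-\frac{\chi}{10}\,\ep^4+O(\ep^6),\qquad\EE b^4=-\frac{\chi}{30}\,\ep^4+O(\ep^6).
$$
It remains to find the $m_p$. We have $w'=e^{-2i\varphi}w(1+\ep\bar\zeta)/(1+\ep\zeta)$, where $\zeta=e^{-i\varphi}(\xi+\eta w)$. Given $w$, the variable $\zeta$ is symmetric, with $\EE\zeta^2=0$ and $\EE|\zeta|^2=\frac23$. Hence, for fixed $p\ge1$,
$$
\EE[w'^p\mid w]=\lambda_pw^p+\ep^4Q_p(w)+O(\ep^6),\qquad\lambda_p=e^{-2ip\varphi}\big(1-\tfrac23p^2\ep^2\big),
$$
where $Q_p$ is a Laurent polynomial independent of $\ep$. Stationarity gives
$$
(1-\lambda_p)m_p=\ep^4\int Q_p\,d\nu+O(\ep^6).
$$
So $m_p=O(\ep^2)$ for each fixed $p\ne0$, and $\int Q_p\,d\nu$ is within $O(\ep^2)$ of the constant term of $Q_p$. As $w'$ is holomorphic in $w$ on the closed unit disc, the average of $w'^p$ over the unit circle is $(\ep\bar\eta/\alpha)^p$, whose mean is $\EE b^p$. This identifies the constant term, and we conclude that
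$$
(1-\lambda_p)m_p=\EE b^p+O(\ep^6).
$$

For $p=2$ this gives $m_2=-\frac3{80}\ep^2+O(\ep^4)$ if $\varphi=0$, and $m_2=O(\ep^4)$ if $\varphi=\pi/4$. Up to $O(\ep^8)$, the product $m_2\EE b^2$ is therefore $\frac3{800}\ep^6$ in the first case and $0$ in the second. For $p=4$ we get $m_4=-\frac{\chi}{320}\ep^2+O(\ep^4)$, so $m_4\EE b^4$ is the same in both cases up to $O(\ep^8)$. The terms with $q\ge3$ in \eqref{eq:series} sum to $O(\ep^8)$, because $m_6=O(\ep^2)$ and $|b|\le C\ep$. Altogether,
$$
\gamma_1(\bI,\ep)-\gamma_1(\mathbf R,\ep)=\Big(\frac2{105}-\frac3{800}\Big)\ep^6+O(\ep^8)=\frac{257}{16800}\,\ep^6+O(\ep^8).\qedhere
$$
\end{proof}

\end{document}
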